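\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\bmcZ}{\overline{\mathcal{Z}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
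\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On Fujita's conjecture in mixed characteristic]{On Fujita's freeness conjecture in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Fujita's freeness conjecture fails in mixed characteristic, and that no bound depending only on the dimension and the residue characteristic can replace it. For every prime $p$ and every $m>0$, we construct a smooth projective surface over a $p$-adic discrete valuation ring with an ample divisor $A$ such that $K+mA$ has a base point on the special fibre. In particular, Fujita's conjecture and Reider's theorem fail for polarised surfaces of characteristic $p$ which lift to characteristic zero.
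\end{abstract}

\maketitle

\section{Introduction}

Some multiple of an ample divisor is always base point free, but the multiple needed can be arbitrarily large, already on curves. Adjoint divisors are expected to behave much better. Fujita conjectured in \cite{fujita87} that if $A$ is an ample divisor on a smooth complex projective variety $X$ of dimension $n$, then $K_X+mA$ is base point free for $m\geq n+1$ and very ample for $m \geq n+2$. For surfaces this follows from Reider's theorem (see \cite{reider88}), and in every dimension Angehrn and Siu proved freeness with a bound quadratic in $n$ (see \cite{as95}).

The proofs rest on vanishing theorems or on Bogomolov's inequality, both of which fail in characteristic $p>0$. The conjecture fails there too: for every $m$, Gu, Zhang, and Zhang found a polarised surface on which $K_X+mA$ has a base point (see \cite{gzz22}). Their construction has no counterpart over a ring of characteristic zero. It uses a multisection which maps onto a curve of genus at least two by a power of Frobenius, and by the Hurwitz formula such a map does not lift.

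This leaves open whether Fujita's conjecture, or at least a bound of the type of Angehrn and Siu, holds for smooth projective schemes over a discrete valuation ring of mixed characteristic. One may ask the same for polarised varieties of characteristic $p$ which lift to characteristic zero. We answer both questions in the negative.

\begin{thmi}[see Theorem \ref{thm:main}] \label{thmi:main}
Let $R$ be a complete discrete valuation ring of characteristic zero with algebraically closed residue field of characteristic $p>0$ and absolute ramification index $e$. Let $q$ be a power of $p$ and let $m$ be an integer such that
\[
1 \leq m < q \leq e.
\]
Then there exist a smooth projective surface $\mcX$ over $R$ and an ample divisor $\mcA$ on $\mcX$, with special fibres $X$ and $A$, such that $K_X+mA$ has a base point. In particular, $K_{\mcX/R}+m\mcA$ is not base point free.
\end{thmi}

For $m \geq 3$ the same divisor is base point free on the generic fibre, by Reider's theorem. When $p\geq 5$, we may take $q=p$ and $m=3$ or $m=4$. Hence both halves of Fujita's conjecture fail over every such ring with $e\geq p$.

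Letting the ramification grow, we can reach every $m$ in every characteristic.

\begin{thmi}[Liftable varieties] \label{thmi:liftable}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $n\geq 2$, and let $m \geq 1$. Then there exist a smooth projective $n$-dimensional variety $X$ over $k$ and an ample divisor $A$ on $X$ such that $(X,A)$ lifts to characteristic zero and $K_X+mA$ is not base point free.
\end{thmi}

\noindent The divisor $L=mA$ satisfies $L^{\dim V}\cdot V\geq m^{\dim V}$ for every subvariety $V\subseteq X$. Thus the numerical criteria of Reider and of Angehrn and Siu fail for liftable polarised varieties, however much their constants are enlarged.

The examples can also be realised over number fields.

\begin{thmi}[Primes of good reduction] \label{thmi:number}
For every prime $p$ and every $m\geq 1$, there exist a number field $K$, a prime $\mathfrak p$ of $K$ above $p$, a smooth projective surface $\mcX$ over the local ring $\mcO_{K,\mathfrak p}$, and an ample divisor $\mcA$ on $\mcX$ such that $K_{\mcX/\mcO_{K,\mathfrak p}}+m\mcA$ is not base point free.
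\end{thmi}

Some ramification is necessary in these results. If $e=1$, then the special fibre lifts to $W_2(k)$, and Reider's method is known to work on such surfaces, at least for $p>2$ (see \cite{nakashima93,langer16}, cf.\ \cite{di87}). We do not know whether there is a Fujita-type bound for surfaces which depends only on $R$. By Theorem \ref{thmi:main}, such a bound would have to exceed $e/p$.\\

Let us describe the earlier work in more detail. The failure of Kodaira vanishing on surfaces of characteristic $p$ was found by Raynaud \cite{raynaud78}, using the curves of Tango \cite{tango72}. The surfaces of \cite{gzz22}, which is the work closest to ours, generalise those of Raynaud. On the positive side, Reider-type theorems in characteristic $p$ were obtained in \cite{sb91} and \cite{dcf15}, and Fujita's conjecture holds when $A$ is itself base point free (see \cite{smith97,keeler08}). In mixed characteristic, Kodaira vanishing is also known to fail (an example of Totaro is reported in \cite{bmpstww}), but it holds up to finite covers by \cite{bhatt20}. This has led to Fujita-type theorems in mixed characteristic, again for polarisations which are base point free (see \cite{bmpstww,hls24}). We are not aware of an earlier counterexample to Fujita's conjecture which was known to lift to characteristic zero.

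Our construction uses covers of curves with good but inseparable reduction. The fact that separable maps between curves of genus at least two can degenerate to inseparable ones is due to Maugeais \cite{maugeais09}. We need to prescribe the target curve, the degree of inseparability, and the base ring, so we give a separate construction.

\subsection*{An idea of the proof of Theorem \ref{thmi:main}}
Let $f\colon X\to C$ be a fibred surface containing a multisection $\Gamma$ whose map to $C$ factors through the Frobenius morphism of degree $q$. For a suitable divisor $D$ of large degree and a point $c\in C$, Serre duality gives a linear relation between the values of the sections of $K_X+\Gamma+f^*D$ at the points of $\Gamma$ over $c$. If an effective divisor $G$ passes through all but one of these points, then the remaining point is a base point of
\[
K_X+\Gamma+f^*D-G
\]
(Proposition \ref{prop:criterion}). In the examples of \cite{gzz22} the multisection is purely inseparable, so it has only one point over $c$.

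We make the multisection liftable by allowing it to have a large separable degree (Proposition \ref{prop:cover}). It is cut out as a complete intersection in a quotient by a finite flat group scheme, as in the constructions of Godeaux and Serre and of \cite{kv04}. The price is that there are many points over $c$, and subtracting a divisor through all but one of them tends to destroy ampleness.

To keep ampleness, we place the chosen point on a component $F_1$ of the fibre which meets the rest of the fibre only once, and we take $G$ to be supported on the other components. To obtain $F_1$, we pinch the multisection to depth $\ell$ at the chosen point, embed the pinched curve in a smooth surface, and take a cyclic cover of degree $\ell$ branched along it. The curve $F_1$ appears on the resolution of this cover. Near the base point, the result looks like the surfaces of \cite{raynaud78,gzz22}.

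Two effects now compete. The cyclic cover divides the self-intersection of the multisection by $\ell$, whereas the pinching makes it more negative as $\ell$ grows. We show that the loss is at most $5q^2d\ell$, where $d$ is the degree of the multisection (Proposition \ref{prop:pinch}). The constant $5q^2$ depends on $q$ alone, so we can choose $\deg D$ to be larger at the outset.

\subsection{Outline of the paper}
Section \ref{s:prelim} recalls quotients by finite flat group schemes and roots of line bundles, and proves the criterion for a base point. In Section \ref{s:multisections}, we construct the multisection and pinch it. In Section \ref{s:counterexamples}, we prove Theorems \ref{thmi:main}, \ref{thmi:liftable}, and \ref{thmi:number}. Section \ref{s:surfaces} contains the estimate on the self-intersection, and does not depend on the other sections.

\subsection{Notation and conventions}
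\begin{itemize}
\item We fix a complete discrete valuation ring $R$ of characteristic zero, with uniformiser $\pi$ and algebraically closed residue field $k$ of characteristic $p>0$. Thus $R=W[\pi]$, where $W=W(k)$.
\item We fix a power $q>1$ of $p$ such that $p\in\pi^qR$.
\item Calligraphic letters denote objects over $R$, and the corresponding roman letters denote their special fibres.
\item A \emph{smooth projective curve} or \emph{surface} over a ring is a smooth projective scheme whose geometric fibres are connected of dimension one or two, respectively. A proper $R$-scheme is smooth as soon as it is smooth along its special fibre.
\item For a smooth projective curve $C$ over $k$, we let $\Fr\colon C'\to C$ be the normalisation of $C$ in $k(C)^{1/q}$. It is a bijective $k$-morphism of degree $q$, and $y'$ denotes the point over $y\in C$.
\item A finite $k$-scheme is \emph{curvilinear} if its tangent spaces have dimension at most one.
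\end{itemize}

\section{Preliminaries} \label{s:prelim}

We use the following standard facts about quotients.

\begin{theorem}[{\cite[Expos\'e V, Th\'eor\`eme 4.1]{sga3}}] \label{thm:quotient}
Let $\mbG$ be a finite flat group scheme over $R$ acting on a finitely generated $R$-algebra $S$. Then $S^{\mbG}$ is finitely generated, $S$ is finite over $S^{\mbG}$, and the fibres of $\Spec S\to\Spec S^{\mbG}$ are the orbits. The locus where the stabiliser is trivial is open, and it is a $\mbG$-torsor over an open subset of $\Spec S^{\mbG}$.
\end{theorem}

If the action preserves a grading, then the same holds for $\Proj S\to\Proj S^{\mbG}$, as one sees by inverting homogeneous invariants. By flat descent, the quotient of a smooth scheme by a free action is smooth.

\subsection{Roots of line bundles}
The next lemma is a version of the covering trick of Bloch and Gieseker \cite{bg71}. The integer $n$ is allowed to be divisible by $p$.

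\begin{lemma} \label{lem:roots}
Let $\mcY$ be a smooth projective surface over $R$, let $\mcL$ be a line bundle on $\mcY$, and let $n\geq 1$. Let $T_1,\dots,T_s\subseteq Y$ be smooth locally closed subvarieties. Then there exists a finite flat morphism $\gamma\colon\mcY'\to\mcY$ from a smooth projective surface over $R$ such that $\gamma^*\mcL$ is an $n$-th power in $\Pic\mcY'$ and the schemes $\gamma^{-1}(T_j)$ are smooth.
\end{lemma}

\begin{proof}
After multiplying $\mcL$ by an $n$-th power, we may assume that it defines an embedding $\mcY\subseteq\mbP^r_R$. A general $(r+1)$-tuple of forms of degree $n$ over $k$ defines a finite flat endomorphism $\gamma$ of $\mbP^r_k$.

Let $T\subseteq\mbP^r_k$ be smooth and locally closed of codimension $b>0$. The $1$-jet of the tuple at a given point $u$ is arbitrary. So it is $b$ conditions that $\gamma(u)\in T$, and a further $r-b+1$ conditions that $d\gamma_u$ does not surject onto the normal space of $T$. As $u$ varies in dimension $r$, a general $\gamma$ is transverse to $T$.

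Apply this to $Y,T_1,\dots,T_s$, lift the forms to $R$, and let $\mcY'$ be a connected component of $\gamma^{-1}(\mcY)$. Then $\gamma^*\mcL=\mcO_{\mcY'}(n)$.
\end{proof}

\subsection{A criterion for a base point}
The following condition is a variant, with one pole, of the condition of Tango \cite{tango72}.

\begin{definition} \label{def:special}
Let $C$ be a smooth projective curve over $k$, let $D$ be a divisor on $C$, and let $c\in C\setminus\Supp D$. We call $(C,D,c)$ \emph{$q$-special} if there exists $\varphi\in k(C')$ such that
\begin{enumerate}
\item $\varphi$ has a simple pole at $c'$, and
\item for every closed point $y\neq c$ there exists $\psi_y\in k(C)$ with
\[
\ord_{y'}(\varphi-\psi_y)\geq\ord_{y'}(\Fr^*D).
\]
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem:special}
For every $N\geq 1$, there exists a $q$-special triple with $\deg D=N$.
\end{lemma}

\begin{proof}
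Consider the rational function field $k(\varphi)$. The formula $\varphi=s^{-q}+s$ makes $k((s))$ a separable extension of $k((\varphi^{-1}))$ of degree $q$. Hence
\[
k((\varphi^{-1}))\times k((s))^N \qquad\text{and}\qquad k((\varphi^{1/(qN+1)}))
\]
are \'etale algebras of degree $qN+1$ over the completions of $k(\varphi)$ at $\infty$ and at $0$, respectively. Each is defined by a separable monic polynomial. By weak approximation and Krasner's lemma, a single monic polynomial over $k(\varphi)$ defines both, and it is irreducible since the second algebra is a field. Let $C'$ be the corresponding curve, and let $C$ be the curve with function field $k(C')^q$.

On $C'$, the function $\varphi$ has a single zero $y_0'$, of order $qN+1$. It has one simple pole $c'$, and $N$ further poles at which it has the form $s^{-q}+s$. Set $D=Ny_0$. If $y'$ is one of these $N$ poles, choose $\theta\in k(C')$ such that $\theta-s^{-1}$ is regular at $y'$, and set $\psi_y=\theta^q$. At all other points set $\psi_y=0$.
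\end{proof}

\begin{proposition} \label{prop:criterion}
Let $(C,D,c)$ be $q$-special and let $f\colon X\to C$ be a surjective morphism from a smooth projective surface over $k$. Let $\Gamma\subseteq X$ be a smooth, possibly disconnected, projective curve such that $f|_\Gamma=\Fr\circ h$ for a finite morphism $h\colon\Gamma\to C'$. Let $z\in h^{-1}(c')$ be a point at which $h$ is \'etale, and let $G$ be an effective divisor on $X$ such that
\begin{enumerate}
\item $z\notin\Supp G$, and
\item $G\geq f^*c$ in a neighbourhood of every other point of $h^{-1}(c')$.
\end{enumerate}
Then $z$ is a base point of $K_X+\Gamma+f^*D-G$.
\end{proposition}

\begin{proof}
Take $\varphi$ and $\psi_y$ as in Definition \ref{def:special}, with $\psi_y=0$ for almost all $y$, and set $\psi_c=0$. The repartition $(\psi_y)_y$ defines a class $\xi\in H^1(C,\mcO_C(-D))$ (see \cite[Chapter II]{serre88}). Subtracting a rational function from a repartition does not change its class. We subtract $h^*\varphi$ and find that $f^*\xi|_\Gamma$ is represented by the repartition which is $-h^*\varphi$ at the points of $h^{-1}(c')$ and zero elsewhere.

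Let $s\in H^0(X,\omega_X(\Gamma+f^*D))$ be a section which vanishes along $G$. By (1), we have to show that $s(z)=0$. Let $\eta\in H^0(\Gamma,\omega_\Gamma(f^*D))$ be the restriction of $s$. In the exact sequence
\[
H^1(X,\omega_X(\Gamma))\to H^1(\Gamma,\omega_\Gamma)\to H^2(X,\omega_X)= k,
\]
the first map sends $s\cdot f^*\xi$ to $\eta\cdot f^*\xi|_\Gamma$, and the second map is the sum of residues, up to sign. Therefore
\[
\sum_{w\in h^{-1}(c')}\Res_w(h^*\varphi\cdot\eta)=0.
\]
By (2), the form $h^*\varphi\cdot\eta$ is regular at each $w\neq z$ in this sum, so its residue at $z$ vanishes too. Since $h$ is \'etale at $z$, the function $h^*\varphi$ has a simple pole there. Thus $\eta(z)=0$, that is, $s(z)=0$.
\end{proof}

\section{Inseparable multisections in mixed characteristic} \label{s:multisections}

In this section, we construct a curve over $R$ which will give rise to the curve $\Gamma$ of Proposition \ref{prop:criterion}, together with a surface containing a pinched model of it.

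\subsection{Covers of curves with inseparable reduction}
This is the only place where we use that $p\in\pi^qR$. We need the group scheme
\[
\mbG=\Spec R[a]\big/\big(\pi^{-q}((1+\pi a)^q-1)\big),
\]
with the group law for which $1+\pi a$ is multiplicative (cf.\ \cite{sos89}). The binomial coefficients $\binom{q}{j}$ with $0<j<q$ lie in $\pi^qR$, so the defining polynomial is monic, has coefficients in $R$, and reduces to $a^q$. Hence $\mbG$ is finite and flat, with generic fibre $\mu_q$ and special fibre $\alpha_q$.

\begin{proposition} \label{prop:cover}
Let $C$ be a smooth projective curve over $k$ and let $c\in C$. Then there exists a finite flat morphism $\mcZ\to\mcC$ of smooth projective curves over $R$ whose special fibre has the form
\[
Z\xrightarrow{\ h\ }C'\xrightarrow{\ \Fr\ }C,
\]
where $h$ is \'etale over $c'$ and $\deg h\geq 2$.
\end{proposition}

\begin{proof}
Lift $C$ to a smooth projective curve $\mcC_W$ over $W$, and set $\mcC=\mcC_W\otimes_WR$. Choose two separable morphisms $g_1,g_2\colon C'\to\mbP^1_k$ without a common ramification point. We construct a model $\mcW$ of the generic fibre of $\mcC\times\mbP^1\times\mbP^1$, and then cut out $\mcZ$ inside it.

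\emph{Step 1: local construction.}
By a \emph{chart} we mean an affine open subset $\Spec\Lambda_W\subseteq\mcC_W$ meeting the special fibre, over which $g_1$ and $g_2$ each omit a value, together with a unit $y\in\Lambda_W$ such that $dy$ generates $\Omega_{\Lambda_W/W}$. The charts cover the special fibre, hence all of $\mcC_W$. Given a chart, set
\[
\Lambda=\Lambda_W\otimes_WR,\qquad\Lambda'=\Lambda[\tau]/(\tau^q-y).
\]
The ring $\Lambda'$ is \'etale over $R[\tau]$, so it is smooth over $R$, and $\Spec\Lambda'/\pi$ is the part of $C'$ which lies over the chart.

Let $T_0,T_1$ be coordinates on $\mbP^1_R$. For $i=1,2$, let $E_i$ be the module of linear forms $\lambda$ over $\Lambda'[1/\pi]$ such that $\pi\lambda$ has coefficients in $\Lambda'$ and its reduction vanishes at $g_i\in\mbP^1(\Lambda'/\pi)$. After a change of coordinates over $R$, the map $g_i$ is a regular function. If $b_i\in\Lambda'$ is any lift of it, then
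\begin{equation} \label{eq:lattice}
E_i=\Lambda'\,T_0\oplus\Lambda'\,\frac{T_1-b_iT_0}{\pi}.
\end{equation}
Let $S_0=\bigoplus_j\Sym^jR^2\otimes\Sym^jR^2$ be the homogeneous coordinate ring of $\mbP^1_R\times\mbP^1_R$, and define
\begin{align*}
S'&=\bigoplus_{j\geq 0}\Sym^jE_1\otimes_{\Lambda'}\Sym^jE_2\ \subseteq\ \Lambda'[1/\pi]\otimes_RS_0,\\
S&=S'\cap\big(\Lambda[1/\pi]\otimes_RS_0\big).
\end{align*}

\emph{Step 2: the algebra $S$ does not depend on $y$.}
Since $p\in\pi^qR$, the inclusion $\Lambda_W\subseteq\Lambda$ induces a homomorphism $\iota\colon\Lambda/\pi=\Lambda_W/p\to\Lambda/\pi^q$. For $b\in\Lambda'$ with reduction $\bar b$, we have $\bar b^q\in\Lambda/\pi$ and
\begin{equation} \label{eq:power}
b^q\equiv\iota(\bar b^q)\pmod{\pi^q\Lambda'}.
\end{equation}
Indeed, both sides are ring homomorphisms $\Lambda'\to\Lambda'/\pi^q$, and they agree on $\Lambda_W$, on $\pi$, and on $\tau$.

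Let $\Lambda''$ be the ring obtained from another choice of $y$, and let $b_i''\in\Lambda''$ be a lift of $g_i$. Let $\widetilde\Lambda$ be the integral closure of $\Lambda$ in $(\Lambda'\otimes_\Lambda\Lambda'')[1/\pi]$. By \eqref{eq:power}, the element $(b_i-b_i'')^q$ of $\Lambda'\otimes_\Lambda\Lambda''$ is divisible by $\pi^q$. Hence $(b_i-b_i'')/\pi\in\widetilde\Lambda$, and by \eqref{eq:lattice} the two versions of $S'$ generate the same $\widetilde\Lambda$-algebra $\widetilde S$. As $\Lambda'$ is normal, $\widetilde\Lambda\cap\Lambda'[1/\pi]=\Lambda'$. Since $S'$ is a free $\Lambda'$-module, we get $S'=\widetilde S\cap(\Lambda'[1/\pi]\otimes S_0)$, and so
\[
S=\widetilde S\cap\big(\Lambda[1/\pi]\otimes S_0\big).
\]
The same formula holds for the second choice of $y$.

The formation of $S$ commutes with shrinking the chart. Thus the algebras $S$ glue to a graded $\mcO_\mcC$-algebra $\mcS$. Set $\mcW=\Proj_\mcC\mcS$.

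\emph{Step 3: the special fibre of $\mcW$.}
Fix a chart. The group scheme $\mbG$ acts on $\Lambda'$ over $\Lambda$ by $\tau\mapsto(1+\pi a)\tau$. Writing an element $b\in\Lambda'$ as a polynomial in $\tau$ over $\Lambda$, we see that
\begin{equation} \label{eq:action}
b\mapsto b+\pi a\,\tau\,\frac{d\bar b}{d\tau}\pmod{\pi^2}.
\end{equation}
In particular, the action is trivial modulo $\pi$. So the induced action on $\Lambda'[1/\pi]\otimes S_0$, trivial on $S_0$, preserves $E_1$, $E_2$, and $S'$. Invariance can be tested after inverting $\pi$, which gives $S=(S')^{\mbG}$. By Theorem \ref{thm:quotient}, the scheme $\mcW$ is projective over $\mcC$, and over the chart it is the quotient by $\mbG$ of
\[
\mcP=\Proj S'\simeq\Spec\Lambda'\times\mbP^1\times\mbP^1 .
\]
In particular, the special fibre $\mcW_k$ is irreducible of dimension three, and its fibres over $C$ are irreducible of dimension two.

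The functions $u_i=(T_1-b_iT_0)/\pi T_0$ are affine coordinates on the two factors $\mbP^1$. By \eqref{eq:action}, the action of $\alpha_q$ on $\mcP_k$ is over $C'$, and is given by
\[
u_i\mapsto u_i-a\,\tau\,\frac{dg_i}{d\tau}.
\]
It is free at every point where, for some $i$, the coordinate $u_i$ is finite and $g_i$ is unramified. As $g_1$ and $g_2$ have no common ramification point, the remaining points of $\mcP_k$ form a set of dimension at most one.

By Theorem \ref{thm:quotient}, there is therefore an open subset $U\subseteq\mcW_k$, with complement of dimension at most one, along which $\mcW$ is smooth over $R$. Moreover, $U\to C$ factors locally through a smooth morphism to $C'$. Such a factorisation is unique because $U$ is reduced, so we get a smooth morphism $U\to C'$.

\emph{Step 4: the curve.}
Take a sufficiently high power of a very ample line bundle on $\mcW$, so that all its sections over $\mcW_k$ lift to $\mcW$. By Bertini's theorem, two general sections cut out a smooth connected projective curve $Z\subseteq U$ which meets the fibre of $U\to C'$ over $c'$ transversally, in at least two points. Lifts of these sections cut out a smooth projective curve $\mcZ$ over $R$. The morphism $\mcZ\to\mcC$ is finite since its special fibre is, and it is flat since both schemes are regular.
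\end{proof}

\subsection{Pinching the multisection}
Let $\mcZ\to\mcC$ be as in Proposition \ref{prop:cover}. Its degree $d=q\deg h$ satisfies $d\geq 2q$. Fix a point $z\in Z$ over $c$, and choose functions $t$ near $c$ and $x$ near $z$ such that $\widehat\mcO_{\mcC,c}=R[[t]]$ and $\widehat\mcO_{\mcZ,z}=R[[x]]$. The ramification index of $Z\to C$ at $z$ is $q$, so
\[
\widehat\mcO_{\mcZ,z}=R[[t]][x]/(P),\qquad P=x^q+a_1x^{q-1}+\dots+a_q,
\]
with $a_j\in(\pi,t)\subseteq R[[t]]$. For $\ell\geq 1$, set
\[
Q=t^{q\ell}P(v/t^\ell)=v^q+a_1t^\ell v^{q-1}+\dots+a_qt^{q\ell}.
\]

\begin{proposition} \label{prop:pinch}
For every sufficiently large $\ell$, there exist a smooth projective surface $\mcY_0$ over $R$, a morphism $\mcY_0\to\mcC$ whose closed fibres are integral curves, a divisor $\bmcZ\subseteq\mcY_0$ flat over $R$, and a finite birational morphism $\mcZ\to\bmcZ$ over $\mcC$ with the following properties.
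\begin{enumerate}
\item Let $\bar z$ be the image of $z$. Then $Z\setminus\{z\}\to\bZ\setminus\{\bar z\}$ is an isomorphism.
\item We have $\widehat\mcO_{\mcY_0,\bar z}=R[[t,v]]$, where $v$ pulls back to $t^\ell x$ on $\mcZ$, and $\bmcZ$ is given there by $Q=0$.
\item On $Y_0$ we have $\bZ^2\geq-5q^2d\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
View $\mcO_\mcZ$ as a finite locally free $\mcO_\mcC$-algebra. Its completion at $c$ is a product of local rings, one of which is $R[[x]]$. Replace this factor by its subring
\[
\bigoplus_{j=0}^{q-1}R[[t]]\,(t^\ell x)^j\simeq R[[t]][v]/(Q).
\]
The resulting subalgebra contains all multiples of $t^{q\ell}$. As $R$ is complete, $\Spec R[[t]]/(t^{q\ell})$ is a closed subscheme of $\mcC$. So this subalgebra is the completion of a locally free subalgebra of $\mcO_\mcZ$, which equals $\mcO_\mcZ$ away from that subscheme. Let $\bmcZ$ be its spectrum.

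Then $\bmcZ\to\mcC$ is finite and flat of degree $d$, and (1) holds. The curve $\bZ$ is integral, and it has embedding dimension two at $\bar z$. Its fibres over $C$ are curvilinear, the component at $\bar z$ being $\Spec k[v]/(v^q)$. Its arithmetic genus is
\[
p_a=g(Z)+\ell\,\frac{q(q-1)}{2}.
\]
By Proposition \ref{prop:surface} below, $\bmcZ$ embeds over $\mcC$ in a smooth projective surface $\mcY_0$ with integral closed fibres over $\mcC$, in such a way that
\[
-\bZ^2\leq d\big(9p_a+(d+4)(g(C)+1)\big).
\]
The right-hand side is $\frac92q(q-1)d\ell$ plus a constant independent of $\ell$. This gives (3) for large $\ell$.

Finally, $\widehat\mcO_{\mcY_0,\bar z}$ surjects onto $R[[t,v]]/(Q)$, and the surjection induces an isomorphism between the cotangent spaces of the special fibres. Hence $t$ and any lift of $v$ are formal coordinates on $\mcY_0$ over $R$, which gives (2).
\end{proof}

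\section{The counterexamples} \label{s:counterexamples}

In this section, we prove the theorems of the introduction. Fix an integer $1\leq m<q$.

\subsection{The construction of the surface} \label{ss:construction}
We make the following choices, in this order.
\begin{itemize}
\item An integer $N\geq 6q^2$ with $N\equiv q\pmod m$.
\item A $q$-special triple $(C,D,c)$ with $\deg D=N$ (Lemma \ref{lem:special}).
\item A cover $\mcZ\to\mcC$ of degree $d\geq 2q$ (Proposition \ref{prop:cover}).
\item A large integer $\ell$ prime to $p$, and $\bmcZ\subseteq\mcY_0$ as in Proposition \ref{prop:pinch}.
\end{itemize}

Apply Lemma \ref{lem:roots} to $\mcO_{\mcY_0}(\bmcZ)$, with $n=\ell m$ and the subvarieties $\bZ\setminus\{\bar z\}$ and $\{\bar z\}$. We obtain a finite flat morphism $\gamma\colon\mcY_1\to\mcY_0$ from a smooth projective surface over $R$, and a divisor $\mcB$ on $\mcY_1$ with
\[
\gamma^*\bmcZ\sim\ell m\mcB.
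\]
The morphism $\gamma$ is \'etale at the points $\bar z_1,\dots,\bar z_r$ over $\bar z$, and $\gamma^*\bZ$ is smooth away from these points.

Let $\mcX_1\to\mcY_1$ be the cyclic cover given by $w^\ell=s$ in the total space of $\mcO_{\mcY_1}(m\mcB)$, where $s$ is the equation of $\gamma^*\bmcZ$. The branch divisor is reduced and non-empty, so $\mcX_1$ is integral. Since $p\nmid\ell$, it is smooth over $R$ at all closed points which do not lie over $\bar z$.

The ideal $(v,t^\ell)\subseteq R[[t,v]]$ defines a closed subscheme of $\mcY_0$ which is finite over $R$. Let $\mcY\to\mcY_0$ be its blow-up, and let $\mcE$ be the exceptional Cartier divisor, with ideal $(v,t^\ell)\mcO_\mcY$. We define $\mcX$ to be the normalisation of $\mcY$ in the function field of $\mcX_1$. It is projective over $R$, and it comes with morphisms
\[
\rho\colon\mcX\to\mcY,\qquad\sigma\colon\mcX\to\mcY_1,\qquad f\colon\mcX\to\mcC,
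\]
of which $\rho$ is finite. Write $F=f^*c$ for the fibre of $X\to C$ over $c$, and let $\Gamma\subseteq X$ be the strict transform of the curve $w=0$.

\begin{lemma} \label{lem:geometry}
The scheme $\mcX$ is a smooth projective surface over $R$. The morphism $\sigma$ has disjoint exceptional divisors $\mcF_1,\dots,\mcF_r$, which are flat over $R$ and have integral special fibres $F_i$. Moreover, the following hold.
\begin{enumerate}
\item The strict transform of $\bZ$ on $Y$ is $Z$, and the total transform is $Z+qE$. We have $\rho^*Z=\ell\Gamma$ and $\rho^*E=\ell\sum_{i=1}^rF_i$.
\item We have $m\sigma^*B\sim\Gamma+q\sum_{i=1}^rF_i$.
\item We have $F=F_0+\sum_{i=1}^rF_i$, where $F_0$ is effective and contains no $F_i$ with $i \geq 1$. For $i\geq 1$, we have $F_0\cdot F_i=1$ and $F_i^2=-1$.
\item For $i\geq 1$, the curves $\Gamma$ and $F_i$ meet in a single point $z_i$, which does not lie on $F_0$, and $\Gamma\cdot F_i=q$.
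\item The curve $\Gamma$ is smooth, and the finite morphism $\Gamma\to Z$ is \'etale at each $z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near the closed points which do not lie over $\bar z$, we have $\mcX=\mcX_1$ and $\Gamma\simeq\gamma^*\bZ$, so both are smooth there. Normalisation commutes with completion for excellent schemes. Thus, over $\bar z_i$, we may work over
\[
\widehat\mcO_{\mcY_1,\bar z_i}=\widehat\mcO_{\mcY_0,\bar z}=R[[t,v]].
\]
Units of this ring have $\ell$-th roots, so the cyclic cover is $w^\ell=Q$. We consider the two charts of the blow-up.

In the first chart $v=t^\ell x$. Here $\mcY$ is smooth over $R$ with coordinates $t$ and $x$, the divisor $\mcE$ is given by $t^\ell=0$, and $Q=t^{q\ell}P$. The strict transform $P=0$ is $\mcZ$, which is smooth over $R$. Hence $\mcX$ is given by
\[
u^\ell=P,\qquad\text{where } u=w/t^q,
\]
and it is smooth over $R$. The divisor $\mcF_i$ is given by $t=0$, and the curve $\Gamma$ by $u=0$. Thus $\Gamma\to Z$ is \'etale here. The curve $F_i$ has the equation $u^\ell=x^q$, so it is integral as $\ell$ and $q$ are coprime. It meets $\Gamma$ only at the point $z_i$ where $u=x=0$, with multiplicity $q$. In this chart $F=F_i$.

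In the second chart $t^\ell=vy$, and the only closed point over $\bar z_i$ not yet considered is the one where $y=0$. There the completed local ring of $\mcY$ is $R[[t,v,y]]/(vy-t^\ell)$, the divisor $\mcE$ is given by $v=0$, and
\[
Q=v^q(1+a_1y+\dots+a_qy^q).
\]
The second factor is a unit, and $q$ is prime to $\ell$. So adjoining an $\ell$-th root of $Q$ to the fraction field is the same as adjoining an $\ell$-th root $\alpha$ of $v$. The element $\beta=t/\alpha$ satisfies $\beta^\ell=y$, and the normalisation is $R[[\alpha,\beta]]$. Thus $\mcX$ is smooth over $R$ here as well. The divisor $\mcF_i$ is given by $\alpha=0$, we have $t=\alpha\beta$, and $w$ is a unit times $\alpha^q$.

It follows that $\mcX$ is smooth over $R$. Its special fibre is connected since $\mcX$ is integral and $R$ is complete. The equation $t=\alpha\beta$ gives $F_0\cdot F_i=1$, and then $F\cdot F_i=0$ gives $F_i^2=-1$. Statement (2) is the computation of the divisor of $w$. The other statements can be read off from the two charts.
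\end{proof}

\subsection{The polarisation}
The degree of $D-(q-m)c$ is divisible by $m$, and the group $\Pic^0(C)$ is divisible. So there is a divisor $D_0$ on $C$ with
\[
mD_0\sim D-(q-m)c.
\]
Lift it to a divisor $\mathcal D_0$ on $\mcC$, and define
\[
\mcA=\sigma^*\mcB-\mcF_1-2\sum_{i=2}^r\mcF_i+f^*\mathcal D_0.
\]
By Lemma \ref{lem:geometry}(2) and (3), on the special fibre we have
\begin{equation} \label{eq:mA}
mA\sim\Gamma+f^*D-G,\qquad\text{where } G=(q-m)F_0+m\sum_{i=2}^rF_i.
\end{equation}
Since $1\leq m<q$, the divisor $G$ satisfies
\begin{equation} \label{eq:G}
F-F_1\leq G\leq q(F-F_1).
\end{equation}

\begin{lemma} \label{lem:ample}
The divisor $\mcA$ is ample.
\end{lemma}

\begin{proof}
It is enough to show that $L=mA$ is ample on $X$. By \eqref{eq:mA} and \eqref{eq:G},
\begin{equation} \label{eq:effective}
L\equiv\Gamma+(NF-G),\qquad\text{and}\qquad NF-G\geq F.
\end{equation}
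Thus $L$ is numerically equivalent to a non-zero effective divisor. By the Nakai--Moishezon criterion, it suffices to check that $L\cdot T>0$ for every integral curve $T\subseteq X$.

By Lemma \ref{lem:geometry}(3) and (4), we have $L\cdot F_1=m$, and $L\cdot F_i=2m$ for $i\geq 2$. If $T$ dominates $C$ and is not contained in $\Gamma$, then $L\cdot T>0$ by \eqref{eq:effective}.

For the remaining curves, consider the Cartier divisor
\[
M=Z+(q-2m)E+\ell(N-q+m)F_Y
\]
on $Y$, where $F_Y$ is the fibre over $c$. By Lemma \ref{lem:geometry}(1) and \eqref{eq:mA},
\[
\ell L\equiv\rho^*M+\ell mF_1.
\]
As $T\neq F_1$ and $\rho$ is finite, it is enough to show that $M\cdot\rho(T)>0$. The fibres of $Y_0\to C$ are integral, so there are three cases.

If $\rho(T)$ is a fibre over a point other than $c$, then $M\cdot\rho(T)=d>0$.

Suppose that $\rho(T)$ is the strict transform of the fibre of $Y_0$ over $c$. At $\bar z$ this fibre is the smooth curve $t=0$, on which the ideal $(v,t^\ell)$ has colength one. Hence $E\cdot\rho(T)=1$ and $Z\cdot\rho(T)=d-q$, which gives
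\[
M\cdot\rho(T)=d-2m>0.
\]

Finally, suppose that $\rho(T)=Z$. We have $E\cdot Z=\ord_z(t^\ell)=q\ell$, and so $Z^2=\bZ^2-q^2\ell$. Using Proposition \ref{prop:pinch}(3) and $2q\leq d$, we obtain
\begin{align*}
M\cdot Z&=\bZ^2-2mq\ell+\ell(N-q+m)d\\
&\geq\ell d\,(N-q-5q^2).
\end{align*}
This is positive because $N\geq 6q^2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}[Theorem \ref{thmi:main}] \label{thm:main}
Assume that $p\in\pi^qR$ and $1\leq m<q$. Then there exist a smooth projective surface $\mcX$ over $R$ and an ample divisor $\mcA$ on $\mcX$ such that neither $K_X+mA$ nor $K_{\mcX/R}+m\mcA$ is base point free.
\end{theorem}

\begin{proof}
Take $\mcX$ and $\mcA$ as above. They have the required form by Lemmas \ref{lem:geometry} and \ref{lem:ample}. The morphism $\Gamma\to C$ factors as
\[
\Gamma\to Z\to C'\xrightarrow{\ \Fr\ }C,
\]
and $\Gamma\to C'$ is \'etale at $z_1$ by Lemma \ref{lem:geometry}(5) and Proposition \ref{prop:cover}. By Lemma \ref{lem:geometry}(4), the point $z_1$ does not lie on $G$, and no other point of $\Gamma$ lies on $F_1$. By \eqref{eq:G}, we thus have $G\geq F$ near every other point of $\Gamma$ over $c$. Proposition \ref{prop:criterion} and \eqref{eq:mA} show that $z_1$ is a base point of $K_X+mA$. Hence it is a base point of $K_{\mcX/R}+m\mcA$ as well.
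\end{proof}

\begin{remark}
The curve $F_1$ has degree one with respect to $A$, and has multiplicity $q$ at $z_1$ when $\ell>q$. So the Seshadri constant of $A$ at the base point is at most $1/q$. Small Seshadri constants arise in a similar way over $\mathbb C$, in the examples of Miranda (see \cite[Example 5.2.1]{lazarsfeld04}). There they do not produce base points, because the class $\xi$ in Proposition \ref{prop:criterion} is not available.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmi:liftable}]
Choose a power $q$ of $p$ with $q>m$, and apply Theorem \ref{thm:main} to $R=W(k)[p^{1/q}]$. This settles the case $n=2$. For $n>2$, take the product of $(\mcX,\mcA)$ with a polarised abelian scheme of relative dimension $n-2$ over $R$. By the K\"unneth formula, the adjoint divisor on the special fibre has a base point at every point over $z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi:number}]
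Take $(\mcX,\mcA)$ as in Theorem \ref{thm:main}, with $k=\overline{\mathbb F}_p$, $q>m$, and $R=W(k)[p^{1/q}]$. It descends to a smooth projective surface with an ample line bundle over a finitely generated subring $R_0\subseteq R$. The image of $R_0$ in $k$ is a finite field, so $\mathfrak m=R_0\cap\pi R$ is a maximal ideal. The adjoint divisor is not base point free on the fibre over $\mathfrak m$, as this can be tested after base change to $k$.

Choose a prime ideal $\mathfrak n\subseteq\mathfrak m$ which is maximal among those not containing $p$. Then $R_0/\mathfrak n$ is a one-dimensional finitely generated domain of characteristic zero, so its fraction field is a number field $K$. Localising its normalisation at a point over $\mathfrak m$, we get a homomorphism $R_0\to\mcO_{K,\mathfrak p}$ under which the closed point maps to $\mathfrak m$. The base change of our family to $\mcO_{K,\mathfrak p}$ has the required properties.
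\end{proof}

\section{Surfaces containing a given multisection} \label{s:surfaces}

It remains to prove the estimate used in Proposition \ref{prop:pinch}. That a curve with planar singularities lies on a smooth surface is well known (see \cite{ka79}). What we need in addition is a bound on its self-intersection which, after division by the degree over the base, is linear in the arithmetic genus with an absolute leading coefficient. We obtain the equations of the curve from a Fitting ideal, following the method of Gruson, Lazarsfeld, and Peskine \cite{glp83}.

\begin{proposition} \label{prop:surface}
Let $\mcC$ be a smooth projective curve of genus $g$ over $R$, and let $f\colon\bmcZ\to\mcC$ be finite and flat of degree $d\geq 2$. Assume that $\bZ$ is integral of arithmetic genus $p_a$, that it has embedding dimension at most two at every point, and that its closed fibres over $C$ are curvilinear. Then $\bmcZ$ embeds over $\mcC$ in a smooth projective surface $\mcY_0\subseteq\mcC\times\mbP^2$ over $R$ such that the closed fibres of $Y_0\to C$ are integral and
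\[
-\bZ^2\leq d\big(9p_a+(d+4)(g+1)\big).
\]
\end{proposition}

\begin{proof}
All degrees below are taken on special fibres.

\emph{Step 1: an embedding.}
Let $\mcH$ be a line bundle of degree $2p_a+1$ on $\bmcZ$. Then $H$ is very ample and $H^1(\bZ,H)=0$ (see \cite{cfhr99}). Three general sections of $H$ have no common zero. Each fibre of $\bZ\to C$ has finitely many subschemes of length two, and it is a condition of codimension two for three sections not to embed a given one. As $\dim C=1$, three general sections embed all the fibres. After lifting them to $\bmcZ$, we get a closed immersion $\bmcZ\subseteq\mcC\times\mbP^2$ with $\mcO_{\mbP^2}(1)|_{\bmcZ}=\mcH$. Let $\mcI$ be its ideal sheaf.

\emph{Step 2: the equations.}
Let $\mcM_0$ be a line bundle of degree $2g$ on $\mcC$, and set
\[
\mcV_0=f_*\mcO_{\bmcZ}\otimes\mcM_0^{-1},\qquad\mcV_1=f_*\big(\Omega_{\mbP^2}(1)|_{\bmcZ}\big)\otimes\mcM_0^{-1}.
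\]
These are vector bundles of ranks $d$ and $2d$. The Euler sequence gives
\begin{equation} \label{eq:euler}
0\to\mcV_1\to\mcV_0^{\oplus3}\to f_*\mcH\otimes\mcM_0^{-1}\to0,
\end{equation}
and by Riemann--Roch,
\[
\deg\mcV_0=1-p_a-d(g+1),\qquad\deg\mcV_1=2\deg\mcV_0-(2p_a+1).
\]
For $y\in C$, the group $H^1(C,V_0^\vee(-y))$ is dual to $H^0(\bZ,f^*(\omega_C(y)\otimes M_0^{-1}))$. The latter vanishes, since the line bundle has degree $-d$ and $\bZ$ is integral. Thus $V_0^\vee$ is globally generated and has no $H^1$, so $\mcV_0^\vee$ is globally generated. By \eqref{eq:euler}, so is $\mcV_1^\vee$.

The ideal of the graph of $\bmcZ\to\mbP^2$ in $\bmcZ\times\mbP^2$ is a quotient of $\Omega_{\mbP^2}(1)|_{\bmcZ}\boxtimes\mcO(-1)$. Pushing forward along the finite morphism $f\times\mathrm{id}$ and twisting by $\mcM_0^{-1}$, we obtain an exact sequence
\[
\mcV_1\boxtimes\mcO(-1)\to\mcV_0\boxtimes\mcO\to\mcO_{\bmcZ}\otimes\mcM_0^{-1}\to0
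\]
on $\mcC\times\mbP^2$. The zeroth Fitting ideal of the last term is $\mcI$. Hence $\mcI$ is a quotient of
\[
\big({\textstyle\bigwedge^d}\mcV_1\otimes(\det\mcV_0)^{-1}\big)\boxtimes\mcO(-d).
\]
Now $\bigwedge^d\mcV_1\simeq\bigwedge^d\mcV_1^\vee\otimes\det\mcV_1$, and $\bigwedge^d\mcV_1^\vee$ is globally generated. Therefore $\mcI\otimes(\mcM_1\boxtimes\mcO(d))$ is globally generated, where
\[
\mcM_1=\det\mcV_0\otimes(\det\mcV_1)^{-1},\qquad\deg\mcM_1=3p_a+d(g+1).
\]

\emph{Step 3: smoothness.}
Let $\mcM_2$ be a line bundle of degree $2g+1$ on $\mcC$, and set $\mcM=\mcM_1\otimes\mcM_2$. Let $\mathfrak d$ be the linear system on $C\times\mbP^2$ formed by the reductions of the sections of
\[
\mcI\otimes(\mcM\boxtimes\mcO(3d)).
\]
It contains the products of the generators from Step 2 with the sections of the very ample line bundle $M_2\boxtimes\mcO(2d)$.

Let $Y_0$ be a general member of $\mathfrak d$. The system $\mathfrak d$ embeds the complement of $\bZ$, so $Y_0$ is smooth away from $\bZ$. At a smooth point of $\bZ$, the system generates the conormal space, and so being singular there imposes two conditions. Hence $Y_0$ is smooth at all these points. At each of the finitely many singular points of $\bZ$, the embedding dimension is two, so some member of $\mathfrak d$ is smooth there, and then so is $Y_0$. Lifting the equation of $Y_0$, we obtain a smooth hypersurface $\mcY_0\subseteq\mcC\times\mbP^2$ over $R$ which contains $\bmcZ$.

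\emph{Step 4: the fibres.}
Let $y\in C$, and let $\Sigma\subseteq\mbP^2_k$ be the fibre of $\bZ$ over $y$. The generators from Step 2 restrict to a space $J$ of forms of degree $d$ which generate the ideal sheaf $I_\Sigma$. Their Koszul complex, twisted by $\mcO(3d)$, ends with
\[
{\textstyle\bigwedge^3}J\otimes\mcO\to{\textstyle\bigwedge^2}J\otimes\mcO(d)\to J\otimes\mcO(2d)\to I_\Sigma(3d)\to0,
\]
and it is exact away from the finite set $\Sigma$. Since $H^1(\mbP^2,\mcO(d))=0$ and $H^2(\mbP^2,\mcO)=0$, the kernel of $J\otimes\mcO(2d)\to I_\Sigma(3d)$ has no $H^1$. Thus this map is surjective on global sections. It follows that $\mathfrak d$ cuts out on the fibre over $y$ the complete system $|I_\Sigma(3d)|$, which has codimension at most $d$ in $|\mcO_{\mbP^2}(3d)|$.

The non-integral curves have codimension $3d-1$ in $|\mcO_{\mbP^2}(3d)|$. So the members of $\mathfrak d$ whose fibre over $y$ is not an integral curve have codimension at least $2d-1\geq 2$. As $\dim C=1$, all closed fibres of a general $Y_0$ are integral curves. In particular, $Y_0$ is connected.

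\emph{Step 5: the self-intersection.}
By adjunction, $\omega_{Y_0}$ is the restriction of $(\omega_C\otimes M)\boxtimes\mcO(3d-3)$. Therefore
\begin{align*}
K_{Y_0}\cdot\bZ&=d\big(3p_a+d(g+1)+4g-1\big)+(3d-3)(2p_a+1)\\
&\leq d\big(9p_a+d(g+1)+4g+2\big).
\end{align*}
The proposition follows, since $-\bZ^2=K_{Y_0}\cdot\bZ+2-2p_a$.
\end{proof}

\end{document}
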